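# Satisfiability of String Constraints with Subword-ordering and Concatenation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study string constraints in which each variable ranges over a regular language and may be required to be a subword of a concatenation of variables. Aiswarya, Mal and Saivasan asked whether satisfiability is decidable for these constraints, and whether it is NExptime-hard in the acyclic case. We answer both questions. Satisfiability is undecidable already for the fixed system $x\preceq y\preceq xx$ over two letters. On the other hand, it is decidable when each cyclic component is only left-recursive or only right-recursive, even with context-free membership, shuffles and transducers outside the cycles. These results determine exactly which shapes of recursive constraints can be allowed. The acyclic case is NExptime-complete over two letters, and over three letters it is so without any concatenation. We also show that existential formulas over the subword order with constants define every recursively enumerable relation over a binary alphabet. This is the case left open by Baumann, Ganardi, Thinniyam and Zetzsche.

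## 1 Introduction

Makanin's theorem, that satisfiability of word equations is decidable [15], is the starting point of string constraint solving. Program verification needs more than equations, and many extensions are undecidable. This has long been known for letter counting [7], and was recently shown for length constraints [10].

Aiswarya, Mal and Saivasan [2] proposed a model that uses the subword order in place of equality. A constraint in this model says that a variable is a subword of a shuffle of variables. They showed that satisfiability is undecidable in general. When the dependencies between variables are acyclic it is NExptime-complete, even with context-free membership constraints. In [3] they extended decidability of the acyclic fragment to transducers.

Their lower bounds rely on shuffles or transducers. This leaves out the most basic form of the model, where the only operation is concatenation. Two questions about it are stated as open in [3, Section 7.2].

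1. Is satisfiability decidable for constraints $x\preceq y_1\cdots y_k$ with regular membership, when cycles are allowed?
2. Does the NExptime lower bound for acyclic constraints hold with concatenation alone?

Our main result is a negative answer to the first question. Given regular languages $K,L\subseteq\{a,b\}^*$, it is undecidable whether there are $x\in K$ and $y\in L$ with
$$x\preceq y\preceq xx .$$
The numbers of variables, relational constraints, concatenations and letters are all the least possible.

We then locate the source of undecidability. Reading the constraints as grammar rules, we show that any number of cycles can be allowed if each strongly connected component is only left-recursive or only right-recursive. This strictly extends the decidable fragments of [2, 3]. Every other combination of shapes is undecidable.

We answer the second question positively, and show that the lower bound needs no operation on words at all.

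The reductions share a technique. Over two letters there is no spare letter to use as a separator, so we align some embeddings on the letter $a$ and others on the letter $b$. The same technique settles a question about the logic of subwords: over two letters, existential formulas with constants define exactly the recursively enumerable relations. It also shows that, without any membership constraints, a conjunction of two word inequations $U\preceq V$ is undecidable. A single inequation is decidable.

**Related work.** Halfon, Schnoebelen and Zetzsche [11] proved that the existential theory of the subword order with constants is undecidable. Their proof uses negated subword constraints, which the model of [2, 3] does not have. Baumann, Ganardi, Thinniyam and Zetzsche [6] showed that this theory defines all recursively enumerable relations if there are at least three letters. Both papers force embeddings to align by equating letter counts, and we borrow that idea. Undecidable extensions of word equations are also studied in [9].

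Subword constraints without concatenation appear in graph query languages, where evaluation is NExptime-complete [4, 5]. In that problem cycles are allowed and the alphabet is part of the input. Our lower bound is for acyclic constraints over a fixed alphabet.

Our simulation of a Turing machine on rows of doubling length follows an idea used for tilings of the hyperbolic plane [18]. Our decidability proof treats variables in dependency order, as in [2, 3]. Inside a component it uses a cutting argument of the kind developed for lossy channel systems and Post embedding problems [1, 8, 13].

## 2 Preliminaries

**Numbers, Words, Subwords.** We write $[n]$ for $\{1,\dots,n\}$ and $\mathbb N_0$ for $\{0,1,2,\dots\}$. The length of a word $w$ is $|w|$, and $|w|_c$ is the number of occurrences of the letter $c$ in $w$. We write $u\preceq v$ if $u$ is a *subword* of $v$, that is, if $u$ is obtained from $v$ by deleting letters. A *shuffle* of $u$ and $v$ is any interleaving of them.

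**Lemma 1 (Alignment).** *Let $u=u_0cu_1\cdots cu_n$ and $v=v_0cv_1\cdots cv_n$, where the letter $c$ occurs in no $u_i$ and no $v_i$. Then $u\preceq v$ if and only if $u_i\preceq v_i$ for all $i$.*

*Proof.* An embedding of $u$ in $v$ must send the $i$th $c$ to the $i$th $c$. ∎

By Higman's lemma [12], every infinite sequence of $k$-tuples of words over a finite alphabet contains a tuple that is componentwise a subword of a later tuple. We also use that two words commute if and only if they are powers of a common word [14].

**Bit strings.** Over $\{a,b\}$ we abbreviate
$$\mathbf 0=b,\qquad \mathbf 1=ab .$$
A *bit string* is a word in $\{\mathbf 0,\mathbf 1\}^*$. A bit string $w$ has $|w|_b$ bits, of which $|w|_a$ are ones. Thus $w\preceq\mathbf 1^n$ if and only if $w$ has at most $n$ bits, and $\mathbf 1^n\preceq w$ if and only if $w$ has at least $n$ ones. Lemma 1, with $c=b$ and with $c=a$, gives the following.

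**Lemma 2.** *Let $u$ and $v$ be bit strings.*

1. *Suppose they have equally many bits. Then $u\preceq v$ if and only if $u$ has a zero at every position where $v$ has a zero.*
2. *Suppose they have equally many ones and both begin with $\mathbf 1$. Then $u\preceq v$ if and only if, for every $i$, the $i$th one of $v$ is immediately followed by at least as many zeros as the $i$th one of $u$.*

When a number $s$ is fixed, we encode $d\in[s]$ by
$$E(d)=\mathbf 1^{d-1}\,\mathbf 0\,\mathbf 1^{s-d}.$$
This string has $s$ bits and $s-1$ ones.

**Automata, Transducers.** Regular languages are given by finite-state automata and context-free languages by pushdown automata. A transducer is a one-way finite-state transducer, as in [3]. The preimage of a regular language under a transducer is effectively regular.

## 3 String constraints

*Terms* are given by the grammar
$$t::=\epsilon\mid x\mid T(x)\mid t\cdot t\mid \mathsf{Shuffle}(t,t),$$
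where $x$ is a variable and $T$ is a transducer. Under an assignment $\sigma$ of words to variables, a term denotes a set of words. The term $x$ denotes $\{\sigma(x)\}$, and $T(x)$ denotes the set of outputs of $T$ on $\sigma(x)$. The two operations are applied elementwise.

**Definition 3.** A *string constraint* over an alphabet $\Sigma$ consists of a finite set of variables, a regular or context-free language $\mathsf{Mem}(x)\subseteq\Sigma^*$ for each variable $x$, and finitely many *relational constraints* $x\preceq t$. An assignment $\sigma$ *satisfies* it if

1. $\sigma(x)\in\mathsf{Mem}(x)$ for every variable $x$, and
2. for every relational constraint $x\preceq t$, the word $\sigma(x)$ is a subword of some word denoted by $t$.

This includes the constraints of [2, 3]. A *concatenation constraint* is a string constraint in which all languages are regular and all terms are concatenations of variables. It is *plain* if every term is a single variable.

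**Example 4.** Let $\mathsf{Mem}(x)=(ab)^*$ and $\mathsf{Mem}(y)=(abb)^*$, and impose $x\preceq y\preceq xx$. If $x=(ab)^n$ and $y=(abb)^m$, then counting $a$'s gives $n\le m$ and counting $b$'s gives $m\le n$. The satisfying assignments are exactly those with $m=n$.

The *dependency graph* has an edge from $x$ to $y$ whenever $y$ occurs in the term of a constraint $x\preceq t$. A *component* is a strongly connected component of this graph. It is *cyclic* if it contains an edge. A string constraint is *acyclic* if it has no cyclic component.

A relational constraint $x\preceq t$ is *recursive* if $t$ contains a variable from the component $D$ of $x$. It is *left-recursive* if $t=y\cdot t'$, where $y\in D$ and the possibly empty term $t'$ contains no variable of $D$. It is *right-recursive* if $t=t'\cdot y$ with the same conditions.

**Definition 5.** A string constraint is *one-sided* if the following hold for each cyclic component $D$.

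1. The variables of $D$ have regular membership constraints.
2. The recursive constraints with left-hand side in $D$ are all left-recursive or all right-recursive.

Different components may use different sides. Acyclic constraints and plain constraints are one-sided. We prove the following theorems.

**Theorem 6.** *Satisfiability of concatenation constraints is undecidable, even when the relational constraints are fixed to be either of the following:*

1. *$x\preceq y$ and $y\preceq xx$, over two letters;*
2. *$x\preceq y$, $y\preceq xz$ and $y\preceq z'x$, over three letters.*

**Theorem 7.** *Satisfiability of one-sided string constraints is decidable.*

**Theorem 8.** *Satisfiability is NExptime-complete for acyclic concatenation constraints over two letters, and for acyclic plain constraints over three letters.*

The next theorem concerns negation. Call a relation on $\Sigma^*$ *definable* if it is defined by an existential first-order formula over $(\Sigma^*,\preceq)$ that may use words as constants. Such formulas may negate atoms, but have no concatenation or membership predicates.

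**Theorem 9.** *A relation on $\{a,b\}^*$ is definable if and only if it is recursively enumerable.*

**Remark 10.** No parameter in Theorem 6(1) can be lowered. With one variable or one relational constraint, every recursive concatenation constraint holds trivially and can be dropped. Without concatenation, Theorem 7 applies. Over one letter the problem is expressible in Presburger arithmetic.

**Remark 11.** Regularity is needed in Definition 5, since $x\preceq y\preceq x$ can intersect two context-free languages. Arbitrary transducers on cycles also give undecidability [3, Section 7.2].

Sections 4 to 7 prove Theorems 6 to 9, in this order. Section 8 derives the classification by shapes and treats word inequations.

## 4 Undecidability

We reduce from a problem that relates position $i$ of a word to positions $2i$ and $2i+1$.

### 4.1 The doubling problem

**Definition 12 (Doubling problem).**

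*Input:* An alphabet $\Delta$, a regular language $R\subseteq\Delta^+$ and a relation $H\subseteq\Delta^3$.

*Question:* Is there a word $w_0\cdots w_{n-1}\in R$ such that $(w_i,w_{2i},w_{2i+1})\in H$ for all $0\le i<n$, with indices taken modulo $n$?

**Lemma 13.** *The doubling problem is undecidable.*

*Proof.* We reduce from the halting problem. Take a deterministic Turing machine whose tape is infinite to the right. It starts in a non-halting state on the first cell of a blank tape, and never moves off the left end. Let $\Box$ be the blank, and let $\Lambda$ consist of the tape symbols and the pairs of a state and a tape symbol.

Let $C_t\in\Lambda^{t+2}$ describe the first $t+2$ cells after $t$ steps. The head is not on the last of these cells. If $C_t$ is not halting, then $C_{t+1}=C'_t\Box$, where $C'_t$ describes the same $t+2$ cells one step later.

Let $\mathsf{Step}\subseteq(\Lambda\times\Lambda)^*$ be the set of words whose first track is a non-halting configuration, with the head not on its last cell, and whose second track is its successor on the same cells. This language is regular.

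Put $\Gamma=\Lambda\cup\{\circ,\dashv\}$, where $\circ$ is a padding symbol and $\dashv$ is an end marker. Put $\Delta=\Gamma^3$, and define two homomorphisms from $\Delta^*$ to $\Gamma^*$ by
$$\mathsf{own}(c,l,r)=c,\qquad \mathsf{next}(c,l,r)=lr .$$
Let $H$ consist of the triples $(d,e,f)$ with $\mathsf{next}(d)=\mathsf{own}(ef)$. The condition on $w$ in Definition 12 is then
$$\mathsf{next}(w)=\mathsf{own}(w)\,\mathsf{own}(w).\tag{1}$$

We use two kinds of rows.

- A *working row* is a sequence of letters of the forms $(\circ,\circ,\circ)$ and $(\gamma,\gamma',\circ)$ with $\gamma,\gamma'\in\Lambda$, followed by the single letter $(\dashv,\Box,\dashv)$. Its pairs $(\gamma,\gamma')$, read in order, must form a word of $\mathsf{Step}$.
- A *final row* is a word $\rho$ such that $\mathsf{own}(\rho)$ belongs to $(\Lambda\cup\{\circ\})^*\dashv$ and contains a halting state.

Let $R$ consist of the words $\pi\rho_0\cdots\rho_T$ in which $|\pi|=3$, $T\ge1$, the rows $\rho_0,\dots,\rho_{T-1}$ are working rows, $\mathsf{own}(\rho_0)=C_0\dashv$, and $\rho_T$ is a final row. This language is effectively regular.

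Suppose $w=\pi\rho_0\cdots\rho_T\in R$ satisfies (1). We show the following by induction on $t\le T$.

- We have $|\pi\rho_0\cdots\rho_{t-1}|=|\rho_t|=3\cdot2^t$.
- The machine runs for at least $t$ steps, and erasing $\circ$ from $\mathsf{own}(\rho_t)$ gives $C_t\dashv$.

Both hold for $t=0$. Assume they hold for some $t<T$. On the left of (1), the factor $\mathsf{next}(\rho_t)$ is preceded by $3\cdot2^{t+1}$ letters. On the right, the factor $\mathsf{own}(\rho_{t+1})$ of the first copy is preceded by the same number of letters. Each of these factors contains $\dashv$ only as its last letter, so they are equal. Hence $|\rho_{t+1}|=2|\rho_t|$. Since $\rho_t$ is a working row, $C_t$ is not halting, and erasing $\circ$ from $\mathsf{next}(\rho_t)$ gives $C'_t\Box\dashv$, which is $C_{t+1}\dashv$. This completes the induction. As $\rho_T$ is a final row, the machine halts.

Conversely, suppose the machine halts after $T$ steps. Define working rows $\rho_0,\dots,\rho_{T-1}$ successively by $\mathsf{own}(\rho_0)=C_0\dashv$ and $\mathsf{own}(\rho_{t+1})=\mathsf{next}(\rho_t)$. Let
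$$c_0\cdots c_{n-1}=\circ\circ\circ\ \mathsf{own}(\rho_0)\cdots\mathsf{own}(\rho_{T-1})\ \mathsf{next}(\rho_{T-1}),$$
and put $w_i=(c_i,c_{2i},c_{2i+1})$, with indices modulo $n$. Then $w$ satisfies (1). For $t<T$, its positions from $3\cdot2^t$ to $3\cdot2^{t+1}-1$ spell $\rho_t$. The remaining suffix is a final row. Thus $w\in R$. ∎

### 4.2 Towards a reduction

We refine Example 4. The word $x$ will consist of $n$ blocks that encode $w_0,\dots,w_{n-1}$. A block of $y$ will have as many $a$'s as one block of $x$, and as many $b$'s as two blocks of $x$. The embedding $x\preceq y$ then compares block $i$ of $y$ with block $i$ of $x$. The embedding $y\preceq xx$ compares it with blocks $2i$ and $2i+1$ of $xx$. We need blocks for which these comparisons do not interfere.

Identify $\Delta$ with $[s]$. For $d,e,f\in[s]$ define
$$
\begin{aligned}
X(d)&=\mathbf 1^{s+1}\cdot E(d)\cdot\mathbf 1^{s+2},\\
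Y(d,e,f)&=\mathbf 1\mathbf 0^{s}\cdot E(e)\cdot\mathbf 1E(d)\mathbf 1\ \cdot\ \mathbf 0^{s+1}\cdot E(f)\cdot\mathbf 1\mathbf 1\mathbf 0^{s}.
\end{aligned}
$$

**Claim 14.** *All these blocks begin with $\mathbf 1$, and the following hold.*

1. *$X(d)$ has $3s+3$ bits and $Y(d,e,f)$ has $6s+6$ bits. Both have $3s+2$ ones.*
2. *$X(d')\preceq Y(d,e,f)$ if and only if $d'=d$.*
3. *$Y(d,e,f)\preceq X(e')X(f')$ if and only if $e'=e$ and $f'=f$.*

*Proof.* (1) The three displayed factors of $X(d)$ have $s+1$, $s$ and $s+2$ bits, and exactly one bit is a zero. The six factors of $Y(d,e,f)$ have these same numbers of bits, twice over. Their numbers of ones are $1$, $s-1$, $s+1$, $0$, $s-1$ and $2$.

(2) The only zero of $X(d')$ follows its $(s+d')$th one. The first two factors of $Y(d,e,f)$ contain $s$ ones, and the third is $\mathbf 1^d\mathbf 0\mathbf 1^{s-d+1}$. So among the ones numbered $s+1,\dots,2s$ in $Y(d,e,f)$, only number $s+d$ is followed by a zero. Apply Lemma 2(2).

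(3) The string $X(e')X(f')$ has two zeros. They are opposite bit $e'$ of the factor $E(e)$ and bit $f'$ of the factor $E(f)$. Apply Lemma 2(1). ∎

### 4.3 Completing the reduction

*Proof of Theorem 6.* Given an instance $(\Delta,R,H)$ of the doubling problem, define the regular languages
$$K=\{X(w_0)\cdots X(w_{n-1})\mid w_0\cdots w_{n-1}\in R\},\qquad L=\{Y(d,e,f)\mid(d,e,f)\in H\}^* .$$
Consider $x=X(w_0)\cdots X(w_{n-1})\in K$ and $y=Y(d_0,e_0,f_0)\cdots Y(d_{m-1},e_{m-1},f_{m-1})\in L$. If $x\preceq y\preceq xx$, then counting ones gives $n\le m$ and counting bits gives $m\le n$. So assume $m=n$.

By Lemma 2(2), $x\preceq y$ holds if and only if $X(w_i)\preceq Y(d_i,e_i,f_i)$ for all $i$. By Lemma 2(1), $y\preceq xx$ holds if and only if $Y(d_i,e_i,f_i)\preceq X(w_{2i})X(w_{2i+1})$ for all $i$, with indices modulo $n$. By Claim 14, both hold if and only if
$$(d_i,e_i,f_i)=(w_i,w_{2i},w_{2i+1})\quad\text{for all } i.$$
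Thus a suitable $y\in L$ exists exactly when $w$ solves the doubling problem. Part (1) follows from Lemma 13.

For part (2), add a letter $\#$ and set
$$\mathsf{Mem}(x)=K,\qquad \mathsf{Mem}(y)=\{y_1\#y_2\mid y_1y_2\in L\},$$
$$\mathsf{Mem}(z)=\#\{a,b\}^*,\qquad \mathsf{Mem}(z')=\{a,b\}^*\# .$$
Let $y=y_1\#y_2$. Then $x\preceq y$ if and only if $x\preceq y_1y_2$. By Lemma 1, some $z$ satisfies $y\preceq xz$ if and only if $y_1\preceq x$. Likewise, some $z'$ satisfies $y\preceq z'x$ if and only if $y_2\preceq x$. A word is a subword of $xx$ exactly when it splits into two subwords of $x$. So this constraint is satisfiable if and only if the one in part (1) is. ∎

## 5 Satisfiability is decidable for one-sided constraints

We eliminate one component at a time. Call a component $D$ a *source* if no edge enters it from another component. The variables of $D$ then occur only in constraints whose left-hand side is in $D$.

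**Lemma 15 (Small model property).** *Given a one-sided string constraint and a source component $D$, one can compute a number $B$ with the following property. If the constraint is satisfiable, then it has a satisfying assignment $\sigma$ with $|\sigma(x)|\le B$ for all $x\in D$.*

For words $u$ and $v$, let the *residual* $u/v$ be what remains of $u$ after removing its longest prefix that is a subword of $v$.

**Claim 16.** *If $(u/v)u'\preceq v'$, then $uu'\preceq vv'$. The converse holds whenever $|u|\ge|v|$ or $u'=\epsilon$.*

*Proof.* The first statement is immediate. For the converse, write $uu'=pq$ with $p\preceq v$ and $q\preceq v'$. Under either hypothesis, $p$ is a prefix of $u$. Hence $(u/v)u'$ is a suffix of $q$. ∎

*Proof of Lemma 15.* Suppose first that $D=\{x\}$ is not cyclic. Then $x$ occurs in no term, so replacing its value by a subword preserves all relational constraints. Let $B$ be a pumping constant for $\mathsf{Mem}(x)$. Every longer word of this language has a proper subword in the language, so $B$ has the required property.

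Now let $D$ be cyclic. We treat the left-recursive case, the other being its mirror image. Fix a complete deterministic automaton for $\mathsf{Mem}(x)$, for each $x\in D$. Take a satisfying assignment that minimises the total length of the values of $D$, and identify each variable with its value. Let $n$ be the greatest length of a value of $D$. Write $x_{\le i}$ for the prefix of $x$ of length $\min(i,|x|)$, and $x_{>i}$ for the rest of $x$.

**Snapshots.** For $0\le i\le n$, the snapshot $S_i$ consists of

- the state reached on $x_{\le i}$, for each $x\in D$, and
- the residual $x_{\le i}/y_{\le i}$, for each recursive constraint $x\preceq y\cdot t$ with $x\in D$.

Write $S\sqsubseteq S'$ if the two snapshots have the same states and each residual in $S$ is a subword of the corresponding residual in $S'$.

**Shrinking the assignment.** Suppose $S_i\sqsubseteq S_j$ for some $i<j\le n$. Replace every $x\in D$ by its subword $x_{\le i}x_{>j}$. Membership is preserved because the states agree. Non-recursive constraints are preserved because their terms contain no variable of $D$. Constraints with left-hand side outside $D$ are unaffected.

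Consider a recursive constraint $x\preceq y\cdot t$ with $x\in D$. Choose a word $z$ denoted by $t$ such that $x\preceq yz$. The term $t$ still denotes $z$ after the replacement. Either $|x_{\le j}|=j\ge|y_{\le j}|$ or $x_{>j}=\epsilon$. So Claim 16 gives
$$(x_{\le i}/y_{\le i})\,x_{>j}\ \preceq\ (x_{\le j}/y_{\le j})\,x_{>j}\ \preceq\ y_{>j}\,z .$$
By Claim 16 again, $x_{\le i}x_{>j}\preceq y_{\le i}y_{>j}z$. The new assignment is therefore satisfying. It is shorter, since $i<j\le n$. This contradicts minimality, so there are no $i<j$ with $S_i\sqsubseteq S_j$.

**Computing the bound.** Consider all finite sequences $S_0,\dots,S_k$ of tuples of states and words, of the same format as snapshots, with two properties: the words in $S_i$ have length at most $i$, and there are no $i<j$ with $S_i\sqsubseteq S_j$. Under the prefix order these sequences form a finitely branching tree. It has no infinite branch, by Higman's lemma and the finiteness of the state sets. By König's lemma it is finite, so it can be constructed by exhaustive search. The snapshots of our assignment form a node of this tree. We may therefore take its depth as $B$. ∎

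Once the values of $D$ are fixed, its constraints become regular conditions on the other variables.

**Lemma 17.** *Given a word $w$ and a term $t$, one can compute a finite disjunction of conjunctions of regular membership conditions that is equivalent to $w\preceq t$.*

*Proof.* We use induction on $t$. The case $t=\epsilon$ is trivial. The condition $w\preceq x$ says that $x$ belongs to the regular set of superwords of $w$. The condition $w\preceq T(x)$ says that $x$ belongs to the preimage of that set under $T$. For $t_1\cdot t_2$, take the disjunction of $w_1\preceq t_1\wedge w_2\preceq t_2$ over all factorisations $w=w_1w_2$. For $\mathsf{Shuffle}(t_1,t_2)$, take it over all pairs $w_1,w_2$ of which $w$ is a shuffle. ∎

*Proof of Theorem 7.* We use induction on the number of variables, the case of no variables being trivial. Choose a source component $D$ and compute $B$ by Lemma 15. Enumerate the assignments to $D$ that satisfy its membership constraints and use words of length at most $B$.

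For each such assignment, apply Lemma 17 to every constraint with left-hand side in $D$, and evaluate the resulting conditions on variables of $D$. What remains is a finite disjunction of conjunctions of regular conditions on the other variables. For each disjunct, intersect these conditions with the existing membership languages, and delete $D$ and its constraints.

Regular languages stay regular, context-free languages stay context-free, and the other components are unchanged. We thus obtain finitely many one-sided constraints with fewer variables. The original constraint is satisfiable if and only if one of them is. ∎

## 6 NEXPTIME hardness for acyclic constraints

Satisfiability of acyclic constraints with shuffle and without transducers is in NExptime. Concatenation can be simulated by shuffle with polynomial overhead, preserving acyclicity. Both facts are from [2] and are recalled in [3, Section 3]. They give the upper bounds in Theorem 8, so it remains to prove the lower bounds.

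### 6.1 Counting with bit strings

**Claim 18.** *Let $x$ range over bit strings, and let $N\ge1$ be given in binary. Each of the conditions "$x$ has at most $N$ bits" and "$x$ has at least $N$ ones" can be expressed by acyclic concatenation constraints over $\{a,b\}$ of size polynomial in $\log N$.*

*Proof.* Write $N=N_\ell$, where $N_0=0$ and $N_{i+1}=2N_i+e_i$ with $e_i\in\{0,1\}$.

For the first condition, use fresh variables $u_0\in\{\epsilon\}$, $u_1,\dots,u_\ell\in\mathbf 1^*$ and $c_i\in\{\mathbf 1^{e_i}\}$. Impose
$$u_{i+1}\preceq u_iu_ic_i\quad(i<\ell),\qquad x\preceq u_\ell .$$
Then $u_i$ has at most $N_i$ bits, and $u_i=\mathbf 1^{N_i}$ is possible.

For the second, use fresh variables $p_i\in\mathbf 1^*$ and $q_i\in(\mathbf 1\mathbf 0)^*\mathbf 0^{e_i}$. Impose
$$p_i\preceq q_i\preceq p_{i+1}\quad(i<\ell),\qquad p_\ell\preceq x .$$
If $p_i$ has at least $N_i$ ones, then $q_i$ has at least $2N_i+e_i$ bits, so $p_{i+1}$ has at least $N_{i+1}$ ones. The values $p_i=\mathbf 1^{N_i}$ and $q_i=(\mathbf 1\mathbf 0)^{N_i}\mathbf 0^{e_i}$ attain these bounds. ∎

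### 6.2 The reduction over two letters

We use the following NExptime-complete problem [17, Chapter 20]. The input is a finite set $T$ of tiles, a tile $t_0$, horizontal and vertical compatibility relations on $T$, and a number $M\ge 1$ in binary. The question is whether the $M\times M$ square has a compatible tiling with $t_0$ in its top left corner.

A *colour* is a pair of an element of $T\cup\{\top\}$ and a flag, which is either $\mathsf{inner}$ or $\mathsf{last}$. Identify the set of colours with $[s]$. A *cell* is a pair $(\alpha,\beta)$ of colours with the same flag, where $\beta$ carries a tile. We think of $\beta$ as the tile of the cell, and of $\alpha$ as the tile above it.

We use four main variables.

- The variable $w$ ranges over the words $E(\alpha_1)E(\beta_1)\cdots E(\alpha_k)E(\beta_k)$ that encode sequences of cells with three properties. The tile of $\beta_1$ is $t_0$. If $\alpha_i$ carries a tile, then it is vertically compatible with the tile of $\beta_i$. If $i<k$ and cell $i$ has flag $\mathsf{inner}$, then the tiles of $\beta_i$ and $\beta_{i+1}$ are horizontally compatible.
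- The variable $u$ ranges over $\big(E(\top,\mathsf{inner})\,\mathbf 1^s\big)^*E(\top,\mathsf{last})$.
- The variable $v$ ranges over $\mathbf 1^*$.
- The variable $y$ ranges over the words $E(\gamma_1)\mathbf 0^sE(\gamma_2)\mathbf 0^s\cdots\mathbf 0^sE(\gamma_m)$, with arbitrary colours $\gamma_i$.

These languages have automata of polynomial size. We impose
$$y\preceq uw,\qquad y\preceq wv .$$
Using Claim 18, we also require that $w$ has at most $2M^2s$ bits, that $u$ and $v$ have at most $(2M-1)s$ bits each, and that $y$ has at least $(s-1)(M^2+M)$ ones. The resulting string constraint is acyclic.

**Claim 19.** *This constraint is satisfiable if and only if the square has a tiling.*

*Proof.* The bound on $y$ gives $m\ge M^2+M$, so $y$ has at least $(2M^2+2M-1)s$ bits. This is the greatest possible number of bits of $uw$ and of $wv$. Hence all four bounds are attained in any satisfying assignment.

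Assume that they are attained, so that $k=M^2$ and Lemma 2(1) applies to both relational constraints. Cut the words into windows of $s$ bits. The even windows of $y$ are $\mathbf 0^s$ and impose nothing. Window $2i-1$ of $y$ is $E(\gamma_i)$.

In $wv$, this window is $E(\alpha_i)$ for $i\le M^2$, and $\mathbf 1^s$ otherwise. In $uw$, it encodes the $i$th colour of $u$ for $i\le M$, and is $E(\beta_{i-M})$ otherwise. So a suitable $y$ exists if and only if
$$\alpha_i=(\top,\mathsf{inner})\ \ (i<M),\qquad \alpha_M=(\top,\mathsf{last}),\qquad \alpha_i=\beta_{i-M}\ \ (M<i\le M^2).$$
These equations force the flag $\mathsf{last}$ to occur exactly at the multiples of $M$. The membership constraint of $w$ then says that the tiles of $\beta_1,\dots,\beta_{M^2}$, read row by row, form a tiling. Conversely, every tiling gives such a sequence of cells. ∎

### 6.3 Removing concatenation

The next lemma completes the proof of Theorem 8.

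**Lemma 20.** *An acyclic concatenation constraint over $\Sigma$ can be transformed in polynomial time into an equisatisfiable acyclic plain constraint over $\Sigma\cup\{\#\}$, where $\#$ is a new letter.*

*Proof.* We view a word $Z=Z[1]\#\cdots\#Z[n]$, with all $Z[i]\in\Sigma^*$, as a list of $n$ *fields*. A membership constraint can fix the number of fields and restrict each field to a regular language.

**Bounding one field.** Let $Z$ have $n+d$ fields and let $Z'$ have $n$ fields. Let $j\in[n]$ and $j\le i_1<\dots<i_\ell\le j+d$. Introduce a fresh variable $A$ with $n+d$ fields. Require its fields $j,\dots,j+d$ to be empty, except possibly for $i_1,\dots,i_\ell$. Impose $Z'\preceq A\preceq Z$. We claim that this implies
$$Z'[j]\preceq Z[i_1]\cdots Z[i_\ell].\tag{2}$$
Indeed, an embedding of $Z'$ in $A$ sends the $h$th separator to a separator numbered between $h$ and $h+d$. Hence $Z'[j]\preceq A[j]\cdots A[j+d]$. Also $A[i]\preceq Z[i]$ for all $i$, by Lemma 1.

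Conversely, suppose that (2) holds and that each field of $Z$ outside $j,\dots,j+d$ is a superword of every field of $Z'$. Obtain $A$ from $Z$ by emptying the required fields. Then $Z'\preceq A$: embed $Z'[h]$ in $A[h]$ for $h<j$, embed $Z'[j]$ using (2), and embed $Z'[h]$ in $A[h+d]$ for $h>j$.

**Layers.** List the given variables as $x_1,\dots,x_m$, so that the terms bounding $x_t$ contain only variables $x_i$ with $i<t$. Let $r\ge1$ bound the lengths of the terms, and put $k=rm$.

Introduce variables $Z_1,\dots,Z_{2m}$. The variable $Z_q$ has $k$ fields called *registers*, with $(2m-q)(k-1)$ *spare* fields on each side. Index the registers by the pairs $(h,x_t)$ with $h\in[r]$, in lexicographic order.

The numbers of fields of $Z_{q-1}$ and $Z_q$ differ by $d=2(k-1)$. If $Z_q$ has $p$ spare fields on each side, its registers are the fields $p+1,\dots,p+k$. Those of $Z_{q-1}$ are the fields $p+k,\dots,p+2k-1$. So if field $j$ is a register of $Z_q$, the range $j,\dots,j+d$ contains all registers of $Z_{q-1}$. By (2), we can therefore bound any register of $Z_q$ by any concatenation of registers of $Z_{q-1}$ taken in increasing order.

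For each $t\in[m]$ we impose the following.

- Register $(1,x_t)$ of $Z_{2t}$ belongs to $\mathsf{Mem}(x_t)$.
- For each constraint $x_t\preceq y_1\cdots y_\ell$, this register is a subword of the concatenation of the registers $(1,y_1),\dots,(\ell,y_\ell)$ of $Z_{2t-1}$.
- For $q>2t$ and $h\in[r]$, register $(h,x_t)$ of $Z_q$ is a subword of register $(1,x_t)$ of $Z_{q-1}$.

The result is plain, acyclic and of polynomial size.

**Correctness.** Given a satisfying assignment of the new constraint, let $\sigma(x_t)$ be register $(1,x_t)$ of $Z_{2t}$. In every later layer, all registers $(h,x_t)$ are subwords of $\sigma(x_t)$. Since $2i<2t-1$ for $i<t$, the assignment $\sigma$ satisfies the original constraint.

Conversely, let $\sigma$ satisfy the original constraint. Put $\sigma(x_t)$ in every register $(h,x_t)$ of every layer, and put $\sigma(x_1)\cdots\sigma(x_m)$ in every spare field. All required instances of (2) hold, and the auxiliary variables can be chosen as shown above. ∎

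## 7 Existential definability over two letters

We now prove Theorem 9. Definable relations are clearly recursively enumerable. For the converse, represent the number $n$ by $a^n$. We use the following facts, established in the proof of Theorem 3.3 in the arXiv version of [11] (see also [6, Section 3]).

**Fact 21.** *Over $\{a,b\}$, the following relations are definable: $w=uv$; $|u|_c=|v|_d$ for $c,d\in\{a,b\}$; and addition and multiplication of numbers.*

By Matiyasevich's theorem [16], every recursively enumerable relation on numbers is then definable. So it suffices to find a computable injection from words to tuples of numbers whose graph is definable. We first construct one for vectors with positive entries.

### 7.1 Vectors

Represent $v=(v_1,\dots,v_k)\in\mathbb N_0^k$, where $k\ge1$, by the word
$$\langle v\rangle=a^{v_1}b\cdots a^{v_k}b .$$
Call $v$ *positive* if all its entries are at least $1$. The following are definable by Fact 21.

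- The dimension of $v$, the sum $\|v\|$ of its entries, and the concatenation of vectors.
- The componentwise order. By Lemma 1, $u\le v$ holds if and only if the dimensions agree and $\langle u\rangle\preceq\langle v\rangle$.
- The $n$-fold concatenation $v^n$, as a function of $v$ and $n\ge1$. It is the only vector whose word commutes with $\langle v\rangle$ and whose dimension is $n$ times that of $v$.
- Positivity, which says $(1)^k\le v$.

Aligning on $a$ gives a second way to compare vectors.

**Claim 22.** *If $\|u\|=\|v\|$ and $\langle u\rangle\preceq\langle v\rangle$, then every partial sum $u_1+\dots+u_i$ is a partial sum of $v$.*

*Proof.* The word $\langle u\rangle$ is obtained from $\langle v\rangle$ by deleting only $b$'s. The partial sums are the numbers of $a$'s that precede the $b$'s. ∎

For $1\le j\le r$, let $e_{j,r}$ be the $j$th unit vector of dimension $r$. Its multiple $ne_{j,r}$ is represented by $b^{j-1}a^nb^{r-j+1}$, and so is definable from $n$, $j$ and $r$. For $v$ of dimension $k$, let $\mathsf{Spread}_{j,r}(v)$ be the concatenation of $v_1e_{j,r},\dots,v_ke_{j,r}$.

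**Claim 23.** *For positive $v$, the vector $\mathsf{Spread}_{j,r}(v)$ is definable from $v$, $j$ and $r$.*

*Proof.* Let $k$ be the dimension of $v$, and put $n=\|v\|$. The vector $z=\mathsf{Spread}_{j,r}(v)$ satisfies
$$(e_{j,r})^k\le z\le(ne_{j,r})^k,\qquad \|z\|=n,\qquad \langle v\rangle\preceq\langle z\rangle .$$
Conversely, any such $z$ has exactly $k$ nonzero entries, in the intended places. It therefore has exactly $k$ distinct nonzero partial sums. By Claim 22 these are the $k$ partial sums of $v$, which determines $z$. ∎

We also use the following observation. If $u^1,\dots,u^r$ have the same dimension and disjoint supports, then their sum is the only vector $z$ with $z\ge u^j$ for all $j$ and $\|z\|=\sum_j\|u^j\|$. For fixed $r$, such sums are therefore definable. The next claim removes the need for disjoint supports when the vectors are positive.

**Claim 24.** *The relation $h=u^1+u^2+u^3$ between positive vectors of equal dimension is definable.*

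*Proof.* Fix $r$. Let $u^1,\dots,u^r$ be positive vectors of dimension $k$, and let $N>\sum_j\|u^j\|$. Let $z$ be the concatenation of the $k$ groups
$$(N,u^1_i,\dots,u^r_i,N),\qquad i=1,\dots,k .$$
It is the sum of $r+2$ spreads with disjoint supports, so it is definable. Consider the conditions
$$(2N)^k\le t\le(3N-1)^k,\qquad \|t\|=\|z\|,\qquad \langle t\rangle\preceq\langle z\rangle ,$$
where the two bounds are constant vectors of dimension $k$. They are satisfied by the vector of group sums, $t_i=2N+u^1_i+\dots+u^r_i$.

No other vector satisfies them. Suppose $t_1,\dots,t_{i-1}$ are the first $i-1$ group sums, and let $S$ be their total. By Claim 22, $S+t_i$ is a partial sum of $z$. Partial sums that stop before the end of group $i$ are less than $S+2N$. Those that go beyond group $i$ are at least $S+3N$. So $t_i$ is the $i$th group sum.

Now apply this construction to $u^1,u^2,u^3$ with $r=3$, and to $h$ with $r=1$, using the same existentially quantified $N$. Require the two results to be equal. ∎

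### 7.2 Encoding words by numbers

**Claim 25.** *There is a computable injection $\mathsf{code}$ from positive vectors to $\mathbb N_0^3$ whose graph is definable.*

*Proof.* Let $v$ be positive of dimension $k$. Put $r=\|v\|+1$ and $m=rk$. Let $p$ be obtained from $v$ by inserting $r-1$ entries equal to $1$ after each entry. Then $p$ is positive. It is definable, as the sum of $\mathsf{Spread}_{1,r}(v)$ and $(0,1,\dots,1)^k$, which have disjoint supports.

We say that there are positive vectors $g,h$ of dimension $m$ such that
$$(1,h_1,\dots,h_m)=(g_1,\dots,g_m,c),\qquad h=g+g+p .$$
The first equation uses only concatenation, and the second is definable by Claim 24. Together they state that $g_1=1$, that $g_{i+1}=2g_i+p_i$ for $i<m$, and that $c=2g_m+p_m$. So they are satisfiable for exactly one number, namely
$$c=2^m+\sum_{i=1}^m p_i2^{m-i}.$$
Put $\mathsf{code}(v)=(k,r,c)$. The contribution of the inserted entries to $c$ depends only on $k$ and $r$. Hence the code determines $\sum_i v_i2^{r(k-i)}$. Since $v_i<2^r$ for all $i$, it determines $v$. ∎

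For a word $w$, let $\mathsf{runs}(w)$ be the vector of the lengths of the maximal runs of $a$'s in $awb$. This vector is positive.

**Claim 26.** *The function $\mathsf{runs}$ is definable.*

*Proof.* We claim that a positive vector $v$ of dimension $k$ equals $\mathsf{runs}(w)$ if and only if
$$\|v\|=|awb|_a,\qquad\langle v\rangle\preceq awb,\qquad (ab)^{k+1}\not\preceq awb .$$
The last condition says that $awb$ has at most $k$ runs of $a$'s. So $\mathsf{runs}(w)$ satisfies all three conditions.

Conversely, suppose $v$ satisfies them, and write $awb=\langle u\rangle$. The distinct partial sums of $u$ are the partial sums of $\mathsf{runs}(w)$, and there are at most $k$ of them. By Claim 22 they include the $k$ distinct partial sums of $v$. Hence $v=\mathsf{runs}(w)$. ∎

*Proof of Theorem 9.* Let $\bar w$ be $w$ with $a$ and $b$ exchanged, and put
$$\kappa(w)=\big(\mathsf{code}(\mathsf{runs}(w)),\ \mathsf{code}(\mathsf{runs}(\bar w))\big)\in\mathbb N_0^6 .$$
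The first component is definable by Claims 25 and 26. Exchanging $a$ and $b$ in its formula defines the second component, with numbers written as powers of $b$. Fact 21 converts these to powers of $a$.

The vector $\mathsf{runs}(w)$ gives the lengths of the runs of $a$'s in $w$, and its first entry tells whether $w$ starts with $a$. The vector $\mathsf{runs}(\bar w)$ gives the same information for $b$. Since runs alternate, $\kappa$ is injective. It is also computable.

Let $R$ be a recursively enumerable relation on words. Its image $R'$ under $\kappa$ is a recursively enumerable relation on numbers, and hence is definable. The condition $(\kappa(w_1),\dots,\kappa(w_n))\in R'$ defines $R$. ∎

Together with [6], this shows that the definable relations are exactly the recursively enumerable ones over every finite alphabet with at least two letters.

## 8 Discussions

### 8.1 Which shapes of recursion are decidable

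Consider a recursive constraint $x\preceq y_1\cdots y_k$. Its *shape* is the word of length $k$ whose $j$th letter is $\mathsf i$ if $y_j$ is inside the component of $x$, and $\mathsf o$ otherwise. Every shape contains $\mathsf i$.

**Corollary 27.** *Let $S$ be a set of shapes that contains the shape $\mathsf i$. Satisfiability is decidable for concatenation constraints whose recursive constraints have shapes in $S$ if and only if $S\subseteq\mathsf i\,\mathsf o^*$ or $S\subseteq\mathsf o^*\mathsf i$.*

*Proof.* If either inclusion holds, Theorem 7 applies. Otherwise there are two cases. If some shape contains $\mathsf i$ twice, we use Theorem 6(1). If none does, then some shape has an $\mathsf o$ after its $\mathsf i$, and some shape has an $\mathsf o$ before its $\mathsf i$. We then use Theorem 6(2).

In both cases we pad the terms to the required shapes with fresh variables whose language is $\{\epsilon\}$. When a padding variable $e$ must lie inside the component, we add the constraint $e\preceq x$. ∎

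### 8.2 Inequations instead of membership constraints

A *word inequation* has the form $U\preceq V$, where $U$ and $V$ are concatenations of letters and variables. Here the variables range over all words.

**Theorem 28.** *Satisfiability of a single word inequation is decidable. Over three letters, satisfiability of a conjunction of two word inequations is undecidable.*

*Proof.* Consider a single inequation $U\preceq V$, and let $n$ be its total number of symbols. Let $\omega$ list each letter of the alphabet once.

Suppose some variable occurs $r$ times in $U$ and more than $r$ times in $V$. Assign $\omega^n$ to it and $\epsilon$ to the other variables. Then $U\preceq\omega^{(r+1)n}\preceq V$.

Otherwise, the value of $V$ is never more than $n$ letters longer than the value of $U$. The inequation is then equivalent to the disjunction, over $k\le n$ and letters $c_1,\dots,c_k$, of the systems
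$$U=z_0z_1\cdots z_k,\qquad V=z_0c_1z_1\cdots c_kz_k ,$$
with fresh variables $z_i$. This is decidable by Makanin's theorem [15].

For undecidability we reduce from Hilbert's tenth problem [16]. We first allow any number of equations and inequations. As in [7, 11], we multiply by counting letters in a periodic word.

**Numbers.** Represent $n$ by $P_n=(ab)^n$, and put $Q_n=(abb)^n$. These two families consist of the words that commute with $ab$ and with $abb$, respectively. Addition is concatenation, and Example 4 defines $Q_n$ from $P_n$. For $w\in\{ab,abb\}^*$, we have $P_j\preceq w\preceq Q_j$ if and only if $|w|_a=j$.

**Multiplication.** Given $P_m$, $P_n$ and $P_j$, require that $w$ commutes with $P_m\,abb$ and that $w'$ commutes with $Q_m\,ab$. Neither of these two words is a proper power, since it would then contain the factor $bba$ or $aba$, respectively. So $w=(P_m\,abb)^i$ and $w'=(Q_m\,ab)^{i'}$ for some $i,i'$. Impose
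$$P_j\preceq w\preceq Q_j,\qquad P_j\preceq w'\preceq Q_j,\qquad w\preceq P_jP_n,\qquad w'P_n\preceq P_jP_j .$$
The first two conditions say that $j=(m+1)i$ and $i'=i$. Then $|w|_b=j+i$ and $|w'|_b=2j-i$. So the last two conditions say that $i\le n$ and $n\le i$. We have thus expressed $j=(m+1)n$. Together with addition, this expresses every Diophantine equation.

**Merging the constraints.** The equations $U_h=V_h$ of the resulting system are together equivalent to the single inequation
$$\prod_h U_haV_h\,U_hbV_h\ \preceq\ \prod_h V_haU_h\,V_hbU_h .$$
Indeed, corresponding factors have equal lengths. So the inequation says that $U_haV_h=V_haU_h$ and $U_hbV_h=V_hbU_h$ for all $h$. If $U_h$ and $V_h$ had different lengths, one position of the longer word would carry both $a$ and $b$. So they have equal lengths and are equal.

The commutation equations force every variable into $\{a,b\}^*$, even when a third letter $\#$ is available. By Lemma 1, the inequations of the system can therefore be merged into one, by joining their left sides with $\#$ and joining their right sides with $\#$. ∎

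## 9 Conclusions

Concatenation alone makes subword constraints undecidable, and the system $x\preceq y\preceq xx$ over two letters is a smallest example. One-sided recursion remains decidable, and no other choice of shapes does. For acyclic constraints, NExptime-hardness comes from the subword order itself. Over two letters, the existential theory of the subword order with constants defines all recursively enumerable relations.

We have not determined the complexity of the one-sided fragment. Our procedure relies on Higman's lemma and gives no elementary bound. We do not know whether such a bound exists.
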